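\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \Z {\mathbb{Z}}
\def \RR {\mathcal{R}}
\def \sbs {\subseteq}

\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{Non-Hyperbolic Groups with Lipschitz Free Space $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated $C'(1/6)$ group, possibly with infinitely many relators. We prove that its Cayley graph carries a random spanning tree in which every edge has expected stretch at most $13$. It follows that there are continuum many quasi-isometry classes of non-hyperbolic groups whose Lipschitz free space is isomorphic to $\ell^1$. We also show that no such group is amenable, and that a bound on any moment of the stretch of order greater than one does characterize hyperbolicity.
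\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}
\label{sec:intro}

The Lipschitz free space $\LF(X)$ of a metric space $X$ is the Banach space of signed measures of total mass zero on $X$, normed by the cost of optimal transport. An old problem asks for which $X$ it is isomorphic to an $L^1$-space (see \cite[\S1]{Gar} and \cite[\S1]{GVZ}). For a finitely generated group $\Gamma$ with a word metric, the isomorphism type of $\LF(\Gamma)$ does not depend on the generating set. Gartland proved that $\LF(\Gamma)$ is isomorphic to $\ell^1$ whenever $\Gamma$ is infinite and hyperbolic. This article is concerned with the converse.

\begin{question} \label{q:main}
Let $\Gamma$ be a finitely generated group such that $\LF(\Gamma)$ is isomorphic to $\ell^1$. Must $\Gamma$ be hyperbolic?
\end{question}

\noindent The following results bear on Question~\ref{q:main}.
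\begin{enumerate}
    \item Gartland's theorem \cite[Lemma~7.1]{Gar} answered a question of Candido, C\'uth and Doucha \cite{CCD}. It is proved by embedding $\Gamma$ stochastically into trees. An earlier embedding theorem of this kind is due to Krauthgamer and Lee \cite{KL}.

    \item Naor and Schechtman \cite{NS} proved that $\LF(\Z^2)$ does not embed into $L^1$. This rules out every group with an undistorted copy of $\Z^2$.

    \item Gartland, Vergara and Zheng \cite{GVZ} proved that an infinite finitely generated group has Property A if and only if $\LF(\Gamma,\omega\circ d)$ is isomorphic to $\ell^1$ for some concave homeomorphism $\omega$ of $[0,\infty)$.

    \item Infinitely presented $C'(1/6)$ groups are not hyperbolic, but they embed biLipschitzly into $L^1$ by Arzhantseva and Osajda \cite{AO}, and they have Assouad--Nagata dimension at most $2$ by Sledd \cite{Sle}.
\end{enumerate}

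The properties in items (3) and (4) are all shared by $\Z^2$, so they do not identify the free space of a word metric. To our knowledge, the hyperbolic groups were the only groups known to have free space $\ell^1$ for the word metric. We answer Question~\ref{q:main} in the negative. The {\it stretch} $\str_T(e)$ of an edge $e$ in a tree $T$ is the distance in $T$ between the endpoints of $e$. See \S\ref{ss:smallcanc} for our conventions on small cancellation.

\begin{theorem} \label{thm:main}
Let $\Gamma=\langle S\mid\RR\rangle$ be a $C'(1/6)$ presentation with $S$ finite. Then the Cayley graph has a random spanning tree $T$ such that $\E[\str_T(e)]\leq 13$ for every edge $e$. If $\Gamma$ is infinite, then $\LF(\Gamma)$ is isomorphic to $\ell^1$.

In particular, there are continuum many quasi-isometry classes of non-hyperbolic $2$-generator groups whose Lipschitz free space is isomorphic to $\ell^1$.
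\end{theorem}

\noindent The proof is completed at the end of \S\ref{sec:trees}. An explicit example is the group
\[
\langle a,b \mid (a^nb^n)^7,\ n\geq 1\rangle
\]
of the type studied in \cite{TV}. The theorem fails as soon as pieces of length exactly one sixth of a relator are allowed (Remark~\ref{rmk:sharp}).

We complement Theorem~\ref{thm:main} with two situations in which hyperbolicity does follow. The first shows that Theorem~\ref{thm:main} is a phenomenon of the first moment only. Dominating trees, which include spanning trees, are defined in \S\ref{ss:LF}.

\begin{theorem} \label{thm:moments}
For a connected, bounded degree graph $X$, the following are equivalent.
\begin{enumerate}
    \item $X$ is Gromov hyperbolic.
    \item There are a random dominating tree $T$ and a number $\theta>0$ such that $\sup_e\E[\exp(\theta\str_T(e))]<\infty$.
    \item There are a random dominating tree $T$ and a number $p>1$ such that $\sup_e\E[\str_T(e)^p]<\infty$.
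    \item There is a random dominating tree $T$ for which the family $\{\str_T(e)\}_e$ is uniformly integrable.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:amenable}
Let $\Gamma$ be an infinite, finitely generated, amenable group. Then $\LF(\Gamma)$ is isomorphic to $\ell^1$ if and only if $\Gamma$ is virtually cyclic.
\end{theorem}

Our non-hyperbolic examples are infinitely presented. We do not know the answer to Question~\ref{q:main} for finitely presented groups.

\subsection{Proof strategy and its antecedents}

\subsubsection{Strategy}
Call a cycle of the Cayley graph a {\it cell} if it is labelled by a relator. We obtain $T$ by deleting one random edge from every cell. Deleting a uniformly random edge from a single cycle of length $n$ gives bounded expected stretch, because a detour of length about $n$ is needed with probability $1/n$. In the Cayley graph there are two obstacles. An edge may lie on infinitely many cells, and a detour around one cell may run into edges deleted from other cells.

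To deal with the first obstacle, we sort the cells into levels moving away from a basepoint. In each cell $R$ we mark an arc $A(R)$, one third of $R$ in length, on the side facing away from the basepoint. No other cell of the same or a lower level meets $A(R)$. The edge is deleted from this arc, so each edge is at risk from at most one cell.

To deal with the second, we show that the arcs marked in other cells cover at most one quarter of $R$ (Proposition~\ref{prop:contraction}). The expected detour lengths, suitably normalized, then solve a linear system $(I-M)\lambda=\mathbf 1$. Here $M$ lowers the level and has norm at most $\frac{1/4}{1/3}=\frac34$, and the Neumann series gives $\lambda\leq 4$. A direct count of pieces only gives one third in place of one quarter, which is not enough. The gain comes from an asymmetry between the two cells along which $R$ can be attached.

\subsubsection{Antecedents}
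The deletion of a random edge from a cycle goes back to Karp (see \cite{AKPW}). Gupta, Newman, Rabinovich and Sinclair \cite{GNRS} iterated it along an ear decomposition to embed outerplanar graphs into random trees, and theirs is the construction closest to ours. Gartland and Zheng \cite[Lemma~5.1]{GZ} bound flows toward a basepoint on a hyperbolic filling by summing the powers of a level-lowering contraction. We use the same device with cells in place of edges.

The results of \S\ref{sec:layers} on the intersections of cells are small cancellation counterparts of the projection lemma for systolic complexes \cite{JS} and of its refinement for $7$-systolic complexes \cite{Osa}. The two settings are related by a nerve construction of Wise (see \cite{OP}). We prove what we need directly from van Kampen diagrams.

\subsection{Organization}
In \S\ref{sec:prelims}, we fix notation and recall background on free spaces, hyperbolic graphs and small cancellation.

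In \S\ref{sec:layers}, we define the levels and the marked arcs and prove the one-quarter estimate.

In \S\ref{sec:trees}, we construct the random spanning tree and prove Theorem~\ref{thm:main}.

In \S\ref{sec:converses}, we prove Theorems~\ref{thm:moments} and~\ref{thm:amenable}. Both use a known criterion for hyperbolicity, whose proof is recalled in the Appendix.

\section{Preliminaries} \label{sec:prelims}

\subsection{Free spaces and random trees} \label{ss:LF}
Let $X$ be a countable, connected, simple graph with edge set $E$, shortest path metric $d$ and base vertex $o$. When convenient we regard each edge as an interval of length one. Fix an orientation of each edge $e$, from $e_-$ to $e_+$. A finite oriented path then defines an element of $\ell^1(E)$.

For a function $f$ on the vertices, put $df(e):=f(e_+)-f(e_-)$. The Lipschitz constant of $f$ is $\|df\|_\infty$. The {\it Lipschitz free space} $\LF(X)$ is the completion of the finitely supported signed measures $\mu$ of total mass zero on the vertices, under the norm
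\[
\|\mu\|:=\sup\Big\{\int f\,d\mu : \|df\|_\infty\leq 1\Big\}.
\]
The {\it boundary operator} $\partial:\ell^1(E)\to\LF(X)$, given by $\partial e:=\delta_{e_+}-\delta_{e_-}$, is a quotient map, since its adjoint $f\mapsto df$ is an isometric embedding.

\begin{definition}[Dominating Trees]
A {\it dominating tree} on $X$ is a tree $T$ with the same vertex set as $X$, in which each edge $\{x,y\}$ is given the length $d(x,y)$. Its metric satisfies $d_T\geq d$. For $e\in E$ we put $\str_T(e):=d_T(e_-,e_+)$.
\end{definition}

The next lemma is standard (compare \cite{BMSZ} and \cite[Theorem~A]{Gar}).

\begin{lemma} \label{lem:section}
Let $X$ be infinite.
\begin{enumerate}
    \item $\LF(X)$ is isomorphic to $\ell^1$ if and only if $\partial$ has a bounded linear right inverse.
    \item If there is a random dominating tree with $\E[\str_T(e)]\leq K$ for all $e$, then $\partial$ has a linear right inverse of norm at most $K$.
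\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\LF(X)$ is isomorphic to $\ell^1$, lift the images of the unit vectors through $\partial$ to a bounded sequence and extend linearly. Conversely, a bounded right inverse identifies $\LF(X)$ with a complemented subspace of $\ell^1(E)$. By Pe\l czy\'nski's theorem \cite{Pel}, every infinite-dimensional complemented subspace of $\ell^1$ is isomorphic to $\ell^1$.

(2) Fix a geodesic between each pair of vertices. Let $q_T(x)\in\ell^1(E)$ be the path from $o$ to $x$ in $T$, with each edge of $T$ replaced by its geodesic. Then $\partial q_T(x)=\delta_x-\delta_o$ and $\|q_T(x)-q_T(y)\|_1\leq d_T(x,y)$. Hence $x\mapsto\E[q_T(x)]$ is $K$-Lipschitz. Its linear extension to $\LF(X)$ has norm at most $K$ and is a right inverse of $\partial$.
\end{proof}

\subsection{Hyperbolic graphs}
Write $(x|y)_w:=\frac12(d(x,w)+d(y,w)-d(x,y))$. The graph $X$ is {\it hyperbolic} if there is $\delta<\infty$ such that
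\[
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta
\]
for all vertices $x,y,z,w$. Equivalently, its geodesic triangles are uniformly slim \cite[III.H.1]{BH}. We write $|\gamma|$ for the length of a path $\gamma$. The following form of a criterion of Bonk \cite{Bon} is proved in the Appendix.

\begin{lemma}[Detours] \label{lem:detour}
Suppose that $X$ is not hyperbolic. Then for arbitrarily large integers $r$ there are a geodesic $\gamma$, a vertex $v$ on $\gamma$, and a path $\gamma'$ with the same endpoints as $\gamma$, such that
\[
|\gamma|\leq 4r,\qquad |\gamma'|\leq 20r,\qquad d(v,\gamma')\geq r.
\]
\end{lemma}

\subsection{Small cancellation} \label{ss:smallcanc}
Let $S$ be a finite nonempty set. Let $\RR$ be a possibly infinite set of cyclically reduced words in $S\cup S^{-1}$, each of length at least $3$, that is closed under inversion and cyclic permutation. The presentation $\Gamma=\langle S\mid\RR\rangle$ is $C'(1/6)$ if every common prefix of two distinct words $w,w'\in\RR$ has length less than $|w|/6$. We use two classical results from \cite[Chapter~V]{LS}.
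\begin{itemize}
    \item {\it Greendlinger's lemma.} A nonempty reduced word that is trivial in $\Gamma$ contains more than half of some word of $\RR$ as a subword.
    \item {\it Van Kampen's lemma.} Every closed path in the Cayley graph is the boundary path of a {\it diagram}. This is a finite, contractible, planar $2$-complex whose $1$-skeleton is mapped to the Cayley graph so that the boundary of each face is labelled by a word of $\RR$. A diagram with the least possible number of faces is reduced.
\end{itemize}

Let $X$ be the Cayley graph. Greendlinger's lemma implies that $X$ is simple and that every word of $\RR$ labels a simple closed path. It also implies that no relator follows from relators other than its cyclic permutations and their inverses. Thus, if $\RR$ is infinite, then $\Gamma$ is not finitely presentable and therefore not hyperbolic.

\begin{definition}[Cells, Tiles and Pieces]
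A {\it cell} is a cycle of $X$, regarded as a subgraph, that is labelled by a word of $\RR$. We write $|R|$ for the length of a cell $R$. A {\it tile} is either a cell or an edge that lies in no cell. A {\it piece} is a path without backtracking that lies in two distinct cells.
\end{definition}

A piece in a cell $R$ has length less than $|R|/6$. In particular, no cell is a concatenation of six or fewer pieces. In a reduced diagram, two faces with a common edge map to distinct cells.

\section{Layers of Cells} \label{sec:layers}

Throughout this section and the next, $X$ is the Cayley graph of a $C'(1/6)$ presentation.

\subsection{Short chains of tiles}

\begin{definition}[Tame Subgraphs]
A connected subgraph $Y\sbs X$ is {\it tame} if, for every cell $R$ not contained in $Y$, every subpath of $R$ that lies in $Y$ is a concatenation of at most two pieces.
\end{definition}

Single vertices and tiles are tame. The next lemma says that a chain of at most four tiles attached to a tame subgraph encloses nothing.

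\begin{lemma} \label{lem:chain}
Let $Y$ be tame and $1\leq j\leq 4$. Let $R_1,\dots,R_j$ be tiles, not necessarily distinct. Let $v_0,\dots,v_j$ be vertices with $v_{i-1},v_i\in R_i$ for each $i$ and $v_0,v_j\in Y$. Then there are a finite tree $U$, a graph map $\phi:U\to X$, and vertices $u_0,\dots,u_j$ of $U$ with $\phi(u_i)=v_i$, such that
\[
\phi([u_{i-1},u_i])\sbs R_i\quad(1\leq i\leq j),\qquad \phi([u_j,u_0])\sbs Y.
\]
\end{lemma}

\begin{proof}
Consider the closed paths $\alpha_1\cdots\alpha_j\beta$, where $\alpha_i$ is a path in $R_i$ from $v_{i-1}$ to $v_i$ and $\beta$ is a path in $Y$ from $v_j$ to $v_0$. Among all diagrams for all such paths, choose one, $D$, with the fewest faces. It is reduced. If $D$ has no face, then it is a tree and we take $U=D$. Suppose that $D$ has a face.

A face with an edge on $\alpha_i$ does not map to $R_i$. Otherwise we could delete the face and that edge, and reroute $\alpha_i$ around the rest of the face. For the same reason, a face with an edge on $\beta$ does not map into $Y$.

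Let $D'$ be a maximal subdiagram of $D$ homeomorphic to a closed disc. The boundary path of $D$ traverses the edges of the circle $\partial D'$ in their cyclic order. Hence $\partial D'$ is a concatenation $\alpha_1'\cdots\alpha_j'\beta'$ of possibly trivial paths, where $\alpha_i'$ consists of edges of $\alpha_i$ and $\beta'$ consists of edges of $\beta$. By the previous paragraph, for every face $F$ of $D'$:
\begin{itemize}
    \item a nontrivial subpath of $\partial F$ lying in some $\alpha_i'$ maps to a piece, and
    \item a subpath of $\partial F$ lying in $\beta'$ maps to a concatenation of at most two pieces.
\end{itemize}
If $D'$ were a single face, its cell would be a concatenation of at most $j+2\leq 6$ pieces. So $D'$ has at least two faces.

Erase the vertices of degree two in $D'$, and call the resulting edges {\it arcs}. Interior arcs map to pieces. Let $i(F)$ and $e(F)$ be the numbers of interior and exterior arcs of a face $F$, and put
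\[
\kappa(F):=6-i(F)-2e(F).
\]
If $D'$ has $n_0$ vertices, $n_1$ arcs and $n_2$ faces, then $n_0-n_1+n_2=1$ and $3n_0\leq 2n_1$. Also $2n_1=\sum_F(i(F)+2e(F))$. This gives the usual curvature inequality (see \cite{Str})
\begin{equation} \label{eq:curvature}
    \sum_F\kappa(F)=6n_2-2n_1\geq 6.
\end{equation}

If $e(F)=0$, then $i(F)\geq 7$ and $\kappa(F)<0$. If $e(F)\geq 2$, then $i(F)\geq e(F)$, because two exterior arcs of $F$ cannot be consecutive. So $\kappa(F)\leq 0$ in this case too.

To treat the faces with $e(F)=1$, put a mark at each of the $j+1$ junctions of the cyclic concatenation $\alpha_1'\cdots\alpha_j'\beta'$, and an extra mark at each of the two ends of $\beta'$. There are $j+3\leq 7$ marks, and several may sit at one point. Let $m(F)$ be the number of marks in the interior of the exterior arc of $F$.

If $m(F)=0$, that arc maps to at most two pieces, so $i(F)\geq 5$ and $\kappa(F)<0$. If $m(F)\geq 1$, cut the arc at the junctions. The number of parts is at most one more than the number of junction marks in its interior. Each part costs one piece, except that a part in $\beta'$ may cost two. Each part in $\beta'$ ends at its own extra mark in the interior of the arc. So the arc maps to at most $m(F)+1$ pieces. Hence $i(F)\geq 6-m(F)$ and $\kappa(F)\leq m(F)-2$.

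The numbers $m(F)$ sum to at most $7$. Therefore $\sum_F\kappa(F)\leq 5$, which contradicts \eqref{eq:curvature}.
\end{proof}

\begin{lemma} \label{lem:helly}
Let $Y$ be tame and let $R_1,\dots,R_4$ be tiles, not necessarily distinct.
\begin{enumerate}
    \item The intersection $R_1\cap Y$ is empty or connected.
    \item If $Y,R_1,R_2$ pairwise intersect, then they have a common vertex.
    \item Suppose that $R_i$ meets $R_{i+1}$ for $i=1,2,3$, that $R_1$ and $R_4$ meet $Y$, and that $R_2$ and $R_3$ do not. Then $R_1\cap R_4$ meets $R_2\cup R_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $j=1$, $2$ and $4$ respectively. In (1), the path $\phi([u_0,u_1])$ joins two given vertices of $R_1\cap Y$ inside $R_1\cap Y$. In (2), take the image of the median of $u_0,u_1,u_2$.

In (3), the subtrees $[u_4,u_0]$ and $U':=[u_1,u_2]\cup[u_2,u_3]$ are disjoint, since their images are disjoint. Let $w$ be the vertex of $U'$ nearest to $[u_4,u_0]$. Every path from $[u_4,u_0]$ to $U'$ passes through $w$, so $w\in[u_0,u_1]\cap[u_3,u_4]$. Thus $\phi(w)$ lies in $R_1\cap R_4\cap(R_2\cup R_3)$.
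\end{proof}

By (1), if a cell $R$ meets a different tile, the intersection is an arc of $R$ of length less than $|R|/6$, possibly a single vertex. We call such arcs {\it short}. Any family of pairwise intersecting short arcs of $R$ lies in an arc of length less than $|R|/2$. As for intervals on a line, it follows that
\begin{equation} \label{eq:arcs}
\begin{gathered}
\text{pairwise intersecting short arcs of $R$ have a common vertex,}\\
\text{and their union is the union of at most two of them.}
\end{gathered}
\end{equation}

\subsection{Levels and marked arcs}

\begin{definition}[Levels and Parents]
Put $B_0:=\{o\}$, and for $k\geq 1$ let $B_k$ be the union of the tiles that meet $B_{k-1}$. These are increasing connected subgraphs with union $X$. The {\it level} $\ell(R)$ of a tile $R$ is the least $k\geq 1$ such that $R$ meets $B_{k-1}$. The {\it parents} of a tile of level $k\geq 2$ are the tiles of level $k-1$ that it meets.
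\end{definition}

For $k\geq 1$, the graph $B_k$ is the union of the tiles of level at most $k$. A tile $R$ of level $k\geq 2$ is disjoint from $B_{k-2}$, so $R\cap B_{k-1}$ is the union of the intersections of $R$ with its parents.

\begin{lemma} \label{lem:parents}
Every $B_k$ is tame. If $R$ is a cell of level $k\geq 2$, then some vertex of $R$ lies in all of its parents, and there are parents $P_1,P_2$, possibly equal, with
\begin{equation} \label{eq:twoparents}
    R\cap B_{k-1}=(R\cap P_1)\cup(R\cap P_2).
\end{equation}
\end{lemma}

\begin{proof}
We use induction, starting from the fact that $B_0$ is tame. Let $k\geq 2$, assume that $B_{k-2}$ is tame, and let $R$ be a cell of level $k$. Given parents $P,P'$ of $R$, apply Lemma~\ref{lem:helly}(3) to $Y=B_{k-2}$ and the tiles $P,R,R,P'$. It shows that the short arcs $R\cap P$ and $R\cap P'$ intersect. Both assertions about $R$ now follow from \eqref{eq:arcs}.

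A cell that meets $B_{k-1}$ without being contained in it has level exactly $k$. So \eqref{eq:twoparents} shows that $B_{k-1}$ is tame.
\end{proof}

\begin{definition}[Marked Arcs]
Let $R$ be a cell. If $\ell(R)=1$, put $I(R):=\{o\}$. Otherwise let $I(R)$ be the intersection of $R$ with all of its parents, which is a nonempty short arc. Let $c(R)$ be the midpoint of $I(R)$. The {\it marked arc} $A(R)$ is the set of points of $R$ whose distance from $c(R)$, measured along $R$, is greater than $|R|/3$.
\end{definition}

Writing $\len$ for length, we have $\len A(R)=|R|/3$.

\begin{lemma} \label{lem:private}
If $R$ and $R'$ are distinct cells with $\ell(R')\leq\ell(R)$, then $R'$ is disjoint from $A(R)$.
\end{lemma}

\begin{proof}
Let $k=\ell(R)$. Every point of $R\cap B_{k-1}$ is at distance less than $|R|/6$ from $c(R)$ along $R$. This is trivial for $k=1$. For $k\geq 2$, such a point lies with $c(R)$ in a short arc $R\cap P$, where $P$ is a parent. This settles the case $\ell(R')<k$, since then $R'\sbs B_{k-1}$.

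Suppose that $\ell(R')=k$ and that $R'$ meets $R$. By Lemma~\ref{lem:helly}(2) with $Y=B_{k-1}$, the short arc $R\cap R'$ meets $B_{k-1}$. So all of its points are at distance less than $|R|/6+|R|/6$ from $c(R)$ along $R$.
\end{proof}

The next proposition is the main estimate of the article.

\begin{proposition} \label{prop:contraction}
For every cell $R$,
\[
\sum_{R'\neq R}\len\big(R\cap A(R')\big)\leq\frac{|R|}{4},
\]
where the sum is over cells.
\end{proposition}

\begin{proof}
Let $k=\ell(R)$. By Lemma~\ref{lem:private}, a cell $R'\neq R$ that contributes to the sum has level less than $k$. So we may assume that $k\geq 2$, and $R'$ is a parent of $R$. Let $P_1,P_2$ be as in \eqref{eq:twoparents}. The set $R\cap A(R')$ contains an interior point of an edge, and this edge lies in $P_1$ or $P_2$. That tile shares an edge with $R$, so it is a cell, and it has the same level as $R'$. By Lemma~\ref{lem:private} it equals $R'$.

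Hence only $P_1$ and $P_2$ can contribute, and each contributes less than $|R|/6$. We may assume that they are distinct cells. They intersect, because both contain $I(R)$.

We claim that, after possibly exchanging $P_1$ and $P_2$,
\begin{equation} \label{eq:nested}
    P_2\cap I(P_1)\neq\emptyset.
\end{equation}
If $k=2$, both sets contain $o$. Let $k\geq 3$. Suppose that some parent $G_1$ of $P_1$ misses $P_2$ and some parent $G_2$ of $P_2$ misses $P_1$. Lemma~\ref{lem:helly}(3), applied to $Y=B_{k-3}$ and the tiles $G_1,P_1,P_2,G_2$, says that $G_1\cap G_2$ meets $P_1\cup P_2$. This is impossible. So we may assume that every parent $G$ of $P_1$ meets $P_2$. By Lemma~\ref{lem:helly}(2) with $Y=G$, the short arc $P_1\cap P_2$ then meets each of the short arcs $P_1\cap G$. Now \eqref{eq:arcs} gives \eqref{eq:nested}.

Measure distances along $P_1$. By \eqref{eq:nested}, every point of $P_1\cap P_2$ is within $|P_1|/12+|P_1|/6=|P_1|/4$ of $c(P_1)$. It is therefore at distance more than $|P_1|/12$ from every point of $A(P_1)$. The arc $R\cap P_1$ contains a point of $P_1\cap P_2$, namely any point of $I(R)$. Its length $a$ is less than both $|P_1|/6$ and $|R|/6$. Hence
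\[
\len\big(R\cap A(P_1)\big)\leq\max\Big\{0,\,a-\frac{|P_1|}{12}\Big\}\leq\frac a2\leq\frac{|R|}{12}.
\]
Adding the contribution of $P_2$ gives at most $|R|/12+|R|/6=|R|/4$.
\end{proof}

\section{The Random Spanning Tree} \label{sec:trees}

Choose a uniformly distributed point $\xi_R\in A(R)$ for every cell $R$, independently. There are countably many cells, so almost surely no $\xi_R$ is a vertex. Let $e_R$ be the edge containing $\xi_R$, and let $T$ be the graph obtained from $X$ by deleting all the edges $e_R$. By Lemma~\ref{lem:private},
\begin{equation} \label{eq:triangular}
    R'\neq R\ \text{ and }\ e_{R'}\sbs R\quad\Longrightarrow\quad\ell(R')<\ell(R).
\end{equation}
In particular, the edges $e_R$ are distinct. By induction on the level we may define finite random variables
\begin{equation} \label{eq:Lambda}
    \Lambda(R):=|R|+\sum_{R'\neq R,\ e_{R'}\sbs R}\Lambda(R').
\end{equation}

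\begin{lemma} \label{lem:tree}
The graph $T$ is a spanning tree of $X$, and $\str_T(e_R)\leq\Lambda(R)$ for every cell $R$.
\end{lemma}

\begin{proof}
We show by induction on $\ell(R)$ that the endpoints of $e_R$ are joined in $T$ by a path of length at most $\Lambda(R)$. Go around the rest of $R$. Each deleted edge $e_{R'}$ met on the way has $\ell(R')<\ell(R)$ by \eqref{eq:triangular}, and can be bypassed in $T$ at a cost of at most $\Lambda(R')$. This proves the bound and shows that $T$ is connected.

Now let $z$ be a simple cycle in $X$. By van Kampen's lemma, $z$ is a finite integral combination of oriented cells in $\ell^1(E)$. Among the cells with nonzero coefficient, let $R$ have maximal level. By \eqref{eq:triangular}, none of the others contains $e_R$. So $z$ passes through $e_R$ and does not lie in $T$.
\end{proof}

\begin{lemma} \label{lem:expectation}
For every cell $R$, we have $\E[\Lambda(R)]\leq 4|R|$.
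\end{lemma}

\begin{proof}
For distinct cells $R,R'$, put
\[
M(R,R'):=\frac{3\len(R\cap A(R'))}{|R|},
\]
and put $M(R,R):=0$. By Proposition~\ref{prop:contraction}, every row sum of $M$ is at most $3/4$. By Lemma~\ref{lem:private}, $M(R,R')=0$ unless $\ell(R')<\ell(R)$.

For $R'\neq R$, the event $\{e_{R'}\sbs R\}$ depends only on $\xi_{R'}$ and has probability
\[
\frac{\len(R\cap A(R'))}{|R'|/3}=M(R,R')\frac{|R|}{|R'|}.
\]
The variable $\Lambda(R')$ depends only on the points chosen in cells of level less than $\ell(R')$, so it is independent of this event. Put $\lambda(R):=\E[\Lambda(R)]/|R|$. Taking expectations in \eqref{eq:Lambda} gives $\lambda=\mathbf 1+M\lambda$. Since $M$ lowers the level, iterating this identity terminates at each cell, and
\[
\lambda=\sum_{n\geq 0}M^n\mathbf 1\leq\sum_{n\geq 0}\Big(\frac34\Big)^n=4. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
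Let $e$ be an edge. By Lemma~\ref{lem:private}, there is at most one cell $R$ whose marked arc meets the interior of $e$. If there is none, then $e$ lies in $T$ and has stretch $1$. Otherwise $e$ is deleted exactly when $e=e_R$. This event has probability at most $3/|R|$ and is independent of $\Lambda(R)$. Lemmas~\ref{lem:tree} and~\ref{lem:expectation} give
\[
\E[\str_T(e)]\leq 1+\frac{3}{|R|}\cdot 4|R|=13.
\]
If $\Gamma$ is infinite, then $\LF(\Gamma)$ is isomorphic to $\ell^1$ by Lemma~\ref{lem:section}.

Finally, Bowditch \cite{Bow} constructed continuum many pairwise non-quasi-isometric $2$-generator $C'(1/6)$ groups. Hyperbolic groups are finitely presented, so only countably many of these are hyperbolic.
\end{proof}

\begin{remark}[Sharpness] \label{rmk:sharp}
In $\langle a,b,c\mid abca^{-1}b^{-1}c^{-1}\rangle$ every piece has length $1$, which is exactly one sixth of the relator. The relation says that $ab$ and $cb$ commute, so the group is $\Z^2*\Z$. It contains an undistorted $\Z^2$. By \cite{NS}, its free space does not even embed into $L^1$.
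\end{remark}

\begin{remark}[Transportation Metrics]
Let $q$ be the right inverse of $\partial$ obtained from Theorem~\ref{thm:main} and Lemma~\ref{lem:section}(2). Then $\mu\mapsto q(\mu-\delta_o)$ embeds the Wasserstein-$1$ space over any $C'(1/6)$ Cayley graph into $\ell^1$ with distortion at most $13$.
\end{remark}

\section{Conditions that Force Hyperbolicity} \label{sec:converses}

\subsection{Higher moments}
The implication (1)$\Rightarrow$(2) below strengthens the first moment bound of \cite{Gar}. Its proof uses the coupling by minimal labels of Broder \cite{Bro}.

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.

\medskip
\noindent{\bf (1)$\Rightarrow$(2).} Take the hyperbolicity constant $\delta$ to be a positive integer, and put $a:=4\delta$ and $L:=3a$. Write $|x|:=d(o,x)$. For each vertex $x$ fix a geodesic from $o$ to $x$, and let $x(t)$ be its vertex at distance $t$ from $o$. If $t\leq(x|y)_o$, two applications of the hyperbolicity inequality give $(x(t)|y(t))_o\geq t-2\delta$. That is,
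\begin{equation} \label{eq:fellow}
    t\leq(x|y)_o\quad\Longrightarrow\quad d(x(t),y(t))\leq a.
\end{equation}

Let $\Sigma_k$ be the sphere of radius $kL$ about $o$. For $x\neq o$, let $k(x)$ be the largest integer $k$ with $kL<|x|$. Let $C(x)$ be the set of vertices of $\Sigma_{k(x)}$ within distance $a$ of $x(k(x)L)$. Since $X$ has bounded degree, these sets have cardinality at most some constant $N$.

Give the vertices independent uniform labels in $[0,1]$, and let $\pi(x)$ be the element of $C(x)$ with the least label. Since $|\pi(x)|<|x|$, the pairs $\{x,\pi(x)\}$ form a dominating tree $T$. Its edges have length at most $L+a$.

Suppose that $u,w\in\Sigma_k$ with $k\geq 1$ and $d(u,w)\leq 3a$. Then $(u|w)_o\geq(k-1)L$. By \eqref{eq:fellow}, we have $d(\pi(u),\pi(w))\leq 3a$ and $C(u)\cap C(w)\neq\emptyset$. With probability at least $1/(2N)$, the least label in $C(u)\cup C(w)$ falls in $C(u)\cap C(w)$, and then $\pi(u)=\pi(w)$. This event involves only the labels on $\Sigma_{k-1}$.

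Now let $e$ be an edge with endpoints $x,y$, where $|x|\leq|y|$, and put $k:=k(y)$. If $|x|>kL$, then $k(x)=k$ and $(x|y)_o\geq kL$, so $d(\pi(x),\pi(y))\leq 3a$ by \eqref{eq:fellow}. Otherwise $x\in\Sigma_k$ and $|y|=kL+1$, so $d(x,\pi(y))\leq a+2\leq 3a$. In either case, at most one step in $T$ from each endpoint leads to a pair in $\Sigma_k$ at distance at most $3a$. This pair depends only on the labels on $\Sigma_k$. The labels on different spheres are independent, and $\Sigma_0=\{o\}$. Therefore
\[
\P\big(\str_T(e)>2(n+1)(L+a)\big)\leq\Big(1-\frac1{2N}\Big)^n\qquad(n\geq 0),
\]
which gives (2).

\medskip
\noindent{\bf (4)$\Rightarrow$(1).} Suppose that $X$ is not hyperbolic, and let $r,\gamma,\gamma',v$ be as in Lemma~\ref{lem:detour}. Let $x,y$ be the endpoints of $\gamma$. Fix a dominating tree $T$, viewed as a metric tree, and let $\tau$ be the largest stretch of an edge of $\gamma$ or $\gamma'$.

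Let $m$ be the median of $x,v,y$ in $T$. Any subpath of $\gamma$ or $\gamma'$ whose endpoints span a segment of $T$ through $m$ has a vertex within $d_T$-distance $\tau/2$ of $m$. So there are three such vertices: $x'$ on $\gamma$ between $x$ and $v$, $y'$ on $\gamma$ between $v$ and $y$, and $z'$ on $\gamma'$. Since $d\leq d_T$ and $\gamma$ is a geodesic,
\[
r\leq d(v,z')\leq d(v,x')+d(x',z')\leq d(y',x')+d(x',z')\leq 2\tau.
\]

The two paths have at most $24r$ edges in total. So for any random dominating tree, one of these edges satisfies $\P(\str_T(e)\geq r/2)\geq 1/(24r)$. For this edge,
\[
\E\big[\str_T(e)\,\mathbf 1_{\{\str_T(e)\geq r/2\}}\big]\geq\frac1{48}.
\]
As $r$ can be arbitrarily large, the stretches are not uniformly integrable.
\end{proof}

\subsection{Amenable groups}
In the groups of Theorem~\ref{thm:main}, each edge pays for at most one cell. In an amenable group, averaging over translations makes a typical edge pay at every scale where there is a detour. The count by scales below follows the pattern of the lower bound for grids in \cite{AKPW}.

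\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
An infinite virtually cyclic group is hyperbolic, so its free space is isomorphic to $\ell^1$ by Theorem~\ref{thm:moments} and Lemma~\ref{lem:section}. A hyperbolic group that is not virtually cyclic contains a nonabelian free group. It is therefore enough to derive a contradiction from the assumptions that $\Gamma$ is amenable and not hyperbolic and that $\LF(\Gamma)$ is isomorphic to $\ell^1$.

Let $X$ be the Cayley graph for a finite generating set $S$ not containing the identity. By Lemma~\ref{lem:section}, $\partial$ has a bounded right inverse $q$. Put
\[
z_e:=e-q(\partial e)\in\ell^1(E),\qquad K:=1+\|q\|.
\]
Then $\|z_e\|_1\leq K$, and $\partial z_e=0$. Thus $\langle z_e,df\rangle=0$ for every Lipschitz function $f$. Moreover, a closed path $\sum\pm e$ equals $\sum\pm z_e$.

Measure distances to edges from their midpoints. For an integer $r\geq 10$, put $t:=\lfloor r/10\rfloor$ and
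\[
h_r(e):=\sum_{e':\ t<d(e,e')\leq 30r}|z_e(e')|.
\]
Let $r\geq 10$ and $\gamma,\gamma',v$ be as in Lemma~\ref{lem:detour}. Let $z$ be the closed path that follows $\gamma$ and returns along $\gamma'$. We claim that
\begin{equation} \label{eq:onescale}
    \sum_{e\in z}h_r(e)\geq 2t,
\end{equation}
where edges are counted with multiplicity.

Let $x$ be the initial vertex of $\gamma$, and define
\[
f(w):=\max\{-t,\min\{t,\,d(w,x)-d(v,x)\}\}.
\]
Let $\omega\in\ell^\infty(E)$ equal $df$ on the edges within distance $5t$ of $v$, and $0$ elsewhere. Along $\gamma$ the function $f$ rises from $-t$ to $t$, and it changes only within distance $t$ of $v$. Also $\omega$ vanishes on $\gamma'$. Hence $\langle z,\omega\rangle=2t$.

For every edge $e$ of $z$, one of $\omega$ and $\omega-df$ vanishes on all edges within distance $t$ of $e$. There are three cases.
\begin{itemize}
    \item If $d(v,e)\leq 4t$, then $\omega-df$ vanishes there.
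    \item If $e$ lies on $\gamma$ and $d(v,e)>4t$, then $f$ is constant on those edges, so $\omega$ vanishes there.
    \item If $e$ lies on $\gamma'$, those edges are at distance at least $r-t>5t$ from $v$, so $\omega$ vanishes there.
\end{itemize}
Both $\omega$ and $\omega-df$ are bounded by $1$ in absolute value, and they have the same pairing with $z_e$. Both are supported in the support of $df$. That support is within distance $5r$ of $x$, and hence within distance $30r$ of $e$. It follows that $|\langle z_e,\omega\rangle|\leq h_r(e)$. Summing over the edges of $z$ proves \eqref{eq:onescale}.

The same argument applies to every translate $gz$ with $g\in\Gamma$. Let $\mathfrak m$ be a mean on $\Gamma$ that is invariant under right translations, and put
\[
H_r:=\sum_{s\in S}\mathfrak m\big(g\mapsto h_r(\{g,gs\})\big).
\]
Every edge $e$ has the form $\{u,us\}$ with $u\in\Gamma$ and $s\in S$, so the mean of $g\mapsto h_r(ge)$ is at most $H_r$. Averaging \eqref{eq:onescale} over the translates gives $24rH_r\geq 2t\geq r/10$. That is, $H_r\geq 1/240$.

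Choose values $10\leq r_1<r_2<\dots$ from Lemma~\ref{lem:detour} with $\lfloor r_{i+1}/10\rfloor\geq 30r_i$. The ranges of distances that define the functions $h_{r_i}$ are disjoint, so $\sum_ih_{r_i}(e)\leq K$ for every $e$. Hence
\[
\frac n{240}\leq\sum_{i=1}^nH_{r_i}\leq K|S|
\]
for every $n$, which is impossible.
\end{proof}

\appendix
\section{The Detour Criterion}

We include the standard argument for Lemma~\ref{lem:detour}, so that the constants used in \S\ref{sec:converses} can be checked.

\begin{proof}[Proof of Lemma~\ref{lem:detour}]
Suppose that there is $r_0$ such that no configuration as in the lemma exists with $r>r_0$. We show that geodesic triangles are uniformly slim. Call a path {\it taut} if the length of each subpath is at most three times the distance between its endpoints.

Let $\alpha$ be taut and let $\beta$ be a geodesic with the same endpoints. Let $v$ be a vertex of $\beta$ farthest from $\alpha$, and put $r:=d(v,\alpha)$. Move from $v$ along $\beta$ in each direction for a distance $2r$, or until $\beta$ ends. This gives a subpath $\gamma$ with endpoints $x,y$. Let $x',y'$ be vertices of $\alpha$ nearest to $x,y$, so that $d(x',y')\leq 6r$. Let $\gamma'$ run along a geodesic from $x$ to $x'$, along $\alpha$ to $y'$, and along a geodesic to $y$. Then $|\gamma'|\leq r+18r+r$.

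Each of the two connecting geodesics is either trivial or has length at most $r$ and an endpoint at distance $2r$ from $v$. So $d(v,\gamma')\geq r$, and therefore $r\leq r_0$. That is, $\beta$ lies in the $r_0$-neighborhood of $\alpha$.

Assign to each vertex of $\beta$ a nearest vertex of $\alpha$. The vertices assigned to consecutive vertices of $\beta$ are at distance at most $2r_0+1$. So the subpaths of $\alpha$ between them have length at most $6r_0+3$, and these subpaths cover $\alpha$. Hence $\alpha$ lies in the $(7r_0+3)$-neighborhood of $\beta$.

Now take a geodesic triangle with vertices $x,y,z$. Let $w$ be a vertex of $[x,y]$ nearest to $z$, and choose a geodesic $[w,z]$. For vertices $u\in[x,y]$ and $u'\in[w,z]$ we have $d(u',w)\leq d(u,u')$, and so $d(u,w)\leq 2d(u,u')$. Thus the paths $[x,w]\cup[w,z]$ and $[y,w]\cup[w,z]$ are taut. It follows that $[x,z]$ lies within $r_0$ of $[x,y]\cup[w,z]$, and that $[w,z]$ lies within $7r_0+3$ of $[y,z]$. So $[x,z]$ lies within $8r_0+3$ of the other two sides, and $X$ is hyperbolic.
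\end{proof}

\end{document}
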